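# Stability certifies accuracy in high-dimensional consensus *k*-means clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

**Motivation:** Consensus clustering treats clusters that persist across subsamples as real. Theory in fixed dimension does not support this practice, since *k*-means can be perfectly stable with the wrong number of clusters.

**Results:** We prove that the practice is justified for Gaussian mixtures whose dimension is at least proportional to the number of items. Without any assumption on the separation of the classes, (i) the *k*-means consensus matrix is asymptotically constant if and only if the clusters carry no information on the classes, and (ii) it is asymptotically binary if and only if the clusters converge to fixed unions of classes. We deduce that the largest stable number of clusters consistently estimates the number of classes, at the optimal order of separation. Statements (i) and (ii) both fail if the dimension is of smaller order than the number of items.

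*Keywords:* consensus clustering, clustering stability, calibration, noise sensitivity

## 1 Introduction

Consensus clustering runs a clustering algorithm on many subsamples and records how often each pair of items is grouped together [1]. The number of clusters is then calibrated with a score that measures how close this consensus matrix is to being binary. Examples are the Proportion of Ambiguous Clustering [3], the Relative Cluster Stability Index [4] and the consensus score of Bodinier et al. [2]. New resampling scores continue to appear [5, 6]. Their use presupposes that stable clusters are true clusters.

Existing theory is mostly negative. For a fixed distribution, *k*-means is asymptotically stable whenever its population objective has a unique minimiser, whether or not $k$ is correct [7, 8]. Positive results concern the rate at which instability vanishes [9], or the effect of random initialisation on well-separated clusters [10]. Simulations also show apparently stable clusters in unimodal data [3].

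These theoretical results keep the dimension fixed, whereas molecular data usually have more attributes than items. In that regime the accuracy of *k*-means on separated mixtures is understood [11], and there are recent results on its local optima [12]. To our knowledge, no theorem deduces accuracy from stability. The difficulty is that subsamples overlap, so two runs could agree by fitting the same noise.

We show that they do not. The key step is that every near-optimal *k*-means partition of high-dimensional noise is forgotten once a fixed fraction of the items is replaced. This is an analogue of disorder chaos in spin glasses [13, 14, 15]. Those works perturb all couplings and are concerned with exact ground states. Here the shared items are left untouched and the partition need only be near-optimal. Our proof combines Talagrand's transport inequality [16] with the second moment method for planted spikes [17].

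The Materials and methods section defines the model and the scores. The Results section relates stability to accuracy and treats the calibration of the number of clusters. All proofs are in the Supplementary materials.

## 2 Materials and methods

### 2.1 Gaussian mixture model

We observe $N$ independent items
$$x_i=m_{g_i}+z_i\in\mathbb R^p,\qquad \mathbb P(g_i=g)=\pi_g,\qquad z_i\sim\mathcal N(0,\Sigma),$$
where $z_i$ is independent of $g_i$. The number of classes $G\ge1$ and the proportions $\pi_g>0$ are fixed. The dimension, the means and $\Sigma\ne0$ may depend arbitrarily on $N$, and limits are taken as $N\to\infty$.

The effective dimension is $d=\operatorname{tr}(\Sigma^2)/\|\Sigma\|^2$, where $\|\cdot\|$ is the operator norm. It equals $p$ for isotropic noise. We use two assumptions, the second of which implies the first:

- **(H1)** $\liminf d/N>0$.
- **(H2)** Either $d/N\to\infty$, or $\Sigma=\sigma^2I$ and $\liminf p/N>0$.

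### 2.2 Consensus clustering

Fix $\tau\in(0,1)$ and let $S$ be a uniform subsample of $n=\lfloor\tau N\rfloor$ items. We write $\mathbb P_S$ and $\mathbb E_S$ for averages over $S$ given the data. Each subsample is partitioned into $k$ nonempty clusters by minimising the within-cluster sum of squares. The minimiser is almost surely unique. The consensus matrix is
$$\Gamma_{ij}=\mathbb P_S(i\text{ and }j\text{ are in the same cluster}\mid i,j\in S).$$
Using $K$ random subsamples instead of all of them adds a mean squared error of order $1/K$ to each entry.

### 2.3 Stability scores

Let $\operatorname{avg}$ denote the average over pairs $i\ne j$, and let $\bar\Gamma=\operatorname{avg}\Gamma_{ij}$. The *dispersion* and the *ambiguity* are
$$D=\operatorname{avg}\,(\Gamma_{ij}-\bar\Gamma)^2,\qquad A=\operatorname{avg}\,\Gamma_{ij}(1-\Gamma_{ij}).$$
Thus $D=0$ for a constant consensus matrix, $A=0$ for a binary one, and $D+A=\bar\Gamma(1-\bar\Gamma)$.

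Let $r$ be the consensus score of [2], computed over all subsamples and divided by its maximum value. It is the correlation between co-membership in a subsample and co-membership in the final consensus partition. For any choice of that partition, the Cauchy–Schwarz inequality gives
$$r^2\le \frac{D}{D+A}\le 1-4A.\tag{1}$$

### 2.4 Performance metrics

Suppose that cluster $c$ of a subsample has $n_c=nf_c$ items, of which $n_{cg}$ are in class $g$. We measure the association between clusters and classes by
$$\operatorname{acc}(S)=\sum_{c,g}\Big(\frac{n_{cg}}n-f_c\pi_g\Big)^2,\qquad \mathrm{Acc}=\mathbb E_S\operatorname{acc}(S).$$
Chance-level clustering corresponds to $\mathrm{Acc}\to0$. The distance from the clusters to unions of classes is
$$\mathrm{Err}=\min_{\mathcal G}\ \operatorname{avg}\big|\Gamma_{ij}-\mathbf 1\{g_i\text{ and }g_j\text{ are in the same part of }\mathcal G\}\big|,$$
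where $\mathcal G$ ranges over the partitions of $\{1,\dots,G\}$.

## 3 Results

### 3.1 Constant consensus matrices

The first result shows that any macroscopic structure in the consensus matrix implies accuracy above chance.

**Theorem 1.** *Assume (H2) and fix $k\ge2$. For every $\varepsilon>0$ and every sequence $\delta_N\to0$,*
$$\mathbb P(D>\varepsilon\text{ and }\mathrm{Acc}\le\delta_N)\to0.$$
*Conversely, $\mathrm{Acc}\le G\sqrt D+o_{\mathbb P}(1)$. Hence $D\to0$ in probability if and only if $\mathrm{Acc}\to0$ in probability.*

For pure noise ($G=1$) we have $\mathrm{Acc}=0$. The consensus matrix is then asymptotically constant, even if the subsamples contain 99% of the items. Lemma 6 below keeps $\bar\Gamma$ away from $0$ and $1$ in this case, so (1) gives $r\to0$.

The proof applies unchanged to any permutation-equivariant algorithm whose objective is within $o_{\mathbb P}(\sqrt{n\operatorname{tr}\Sigma^2})$ of the optimum.

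### 3.2 Binary consensus matrices

The second result shows that a nearly binary consensus matrix certifies that no class has been split.

**Theorem 2.** *Assume (H1) and fix $k\ge2$. For every $\varepsilon>0$ there is $\delta>0$ such that*
$$\mathbb P(A\le\delta\text{ and }\mathrm{Err}>\varepsilon)\to0.$$
*Conversely, $A\le\mathrm{Err}$.*

By (1), a consensus score close to its maximum gives the same certificate.

Global optimality is barely used here. If $\max_{g,h}|m_g-m_h|^2=O(\sqrt{\operatorname{tr}\Sigma^2/n})$, the proof only requires that no single item can be moved with profit. In that range the theorem also holds for Hartigan's algorithm, from any initialisation.

### 3.3 Calibration of the number of clusters

Write $A_k$ for the ambiguity with $k$ clusters, and set $A_1=0$. Let $\Delta=\min_{g\ne h}|m_g-m_h|$, with $\Delta=\infty$ if $G=1$, and let $\Delta_0^2=\sqrt{\operatorname{tr}\Sigma^2/n}$.

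**Theorem 3.** *Assume (H1) and $\Delta/\Delta_0\to\infty$, and fix $k_{\max}\ge G$. Put $\eta_N=\Delta_0^2/\Delta^2+1/N$. Then $A_G=O_{\mathbb P}(\eta_N)$, and there is $t_0>0$ such that $\mathbb P(A_k\le t_0)\to0$ for $G<k\le k_{\max}$. Consequently,*
$$\hat G=\max\{k\le k_{\max}:A_k\le t_N\}$$
*satisfies $\mathbb P(\hat G=G)\to1$ whenever $t_N\to0$ and $t_N/\eta_N\to\infty$.*

The rule takes the largest stable value because merging classes can also be stable [8]. It needs no simulation from a reference distribution.

The order of separation is optimal: for isotropic noise, even the presence of clusters cannot be detected when $\Delta$ is a small multiple of $\Delta_0$ [17, 11]. Recovery with $k=G$ at this order is known [11]. The new part of the theorem is the instability of every $k>G$.

### 3.4 Role of the dimension

The growth condition on the dimension cannot be relaxed.

**Proposition 4.** *Let $\Sigma=I$, $p=o(N)$, $G=k=2$ and $\pi_1=\pi_2=1/2$. There are distinct means for which, in probability,*
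$$A\to0,\qquad D\to1/4,\qquad \mathrm{Acc}\to0,\qquad \mathrm{Err}\to1/2.$$

For isotropic mixtures, the conclusions of Theorems 1 and 2 therefore hold for all choices of means exactly when $\liminf p/N>0$.

## 4 Discussion

In low dimension, an arbitrarily weak asymmetry of the distribution can hold a cluster boundary in place. In high dimension, each item is also pulled by its chance correlations with the other items. Subsampling renews this pull, and a partition can only resist it by using the signal. The negative conclusion of [7] is thus reversed in the regime where consensus clustering is commonly applied.

The relevant quantity is the effective dimension. A few dominant principal components can make $d$ much smaller than $N$ even when $p$ is large. Our results therefore do not contradict the stable clusters found in correlated unimodal data [3], and they suggest checking $d/N$ before interpreting a stability score.

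The results have limitations. They assume Gaussian noise with a common covariance and fixed $k$ and $G$, and Theorems 1 and 2 give no rates. Theorem 1 requires near-optimal solutions and does not cover anisotropic noise with $d$ of order $N$. Hierarchical clustering and the attribute weighting of [2] are not treated.

## 5 Supplementary materials

### 5.1 Notation and noise estimates

By rescaling, rotating and translating, we may assume that $\Sigma=\operatorname{diag}(\lambda_l)$, $\|\Sigma\|=1$ and $\sum_g\pi_gm_g=0$. Put $s=\sqrt{nd}$. The letters $C$ and $\kappa$ denote large and small positive constants that do not depend on $N$. Under (H1), $n\le Cs$ and $s\le Cd$. We write "whp" for probability tending to one.

Write the data matrix as $X=M+Z$, where $Z=\Xi\Sigma^{1/2}$ and $\Xi$ is standard Gaussian. Let $\Lambda$ be the projection onto the span of the means, and put
$$W=ZZ^\top-(\operatorname{tr}\Sigma)I.$$
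For a partition of $n$ items, let $u_c=\mathbf 1_c-f_c\mathbf 1$ and define the orthogonal projections
$$\Pi=\sum_c\frac{\mathbf 1_c\mathbf 1_c^\top}{n_c},\qquad P=\Pi-\frac{\mathbf 1\mathbf 1^\top}n=\sum_c\frac{u_cu_c^\top}{n_c}.$$
The *k*-means partition maximises $\|\Pi X\|_F^2$, or equivalently
$$\|PX\|_F^2=\|PM\|_F^2+2\langle PM,Z\rangle+\langle P,W\rangle+(k-1)\operatorname{tr}\Sigma.\tag{2}$$
Splitting a cluster adds $vv^\top$ to $P$. Here $v$ is the unit *contrast*, which is supported on the cluster, is constant on each part and has zero sum. A partition is *$\beta$-balanced* if all $f_c\ge\beta$. Finally, let $\ell(\beta)=\sqrt{\beta\log(e/\beta)}$.

**Lemma 5.** *Assume (H1), and let $Z$ have between $n$ and $2N$ rows. Then $\mathbb E\|W\|^2\le Cs^2$ and $\mathbb E\|\Xi\Sigma^2\Xi^\top-dI\|^2\le Cs^2$. For fixed $\alpha,\beta\in(0,1]$, the following hold whp.*

*(a) Every set $E$ containing at most a fraction $\beta$ of the rows satisfies $\|W_{EE}\|\le C\ell(\beta)s$ and $\|Z_E\Lambda\|_F\le C\ell(\beta)\sqrt n$.*

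*(b) $\max_{i,j}|W_{ij}|\le C\sqrt{d\log n}$.*

*(c) For every $i$ and every $E$ with $|E|\ge\alpha n$, we have $\sum_{j\in E\setminus\{i\}}W_{ij}^2\ge\kappa_\alpha s^2$.*

*Proof.* For a unit vector $v$, the variable $v^\top Wv$ has the law of $\sum_l\lambda_l(\zeta_l^2-1)$ with independent standard normal $\zeta_l$. By [18],
$$\mathbb P(|v^\top Wv|>2\sqrt{dt}+2t)\le2e^{-t}.$$
A union bound over the sets $E$ and over $1/4$-nets of their unit spheres, with $t=Cn\ell(\beta)^2$, gives the first bound in (a). Integrating the tail for $\beta=1$ bounds $\mathbb E\|W\|^2$, and the same argument applies with weights $\lambda_l^2$. The variable $\|Z_E\Lambda\|_F^2$ is a sum of at most $G|E|$ squared normals with weights at most one, so the same union bound completes (a). Polarisation with $t=C\log n$ gives (b).

Given $z_i$, the entries $W_{ij}$ with $j\ne i$ are independent $\mathcal N(0,z_i^\top\Sigma z_i)$. Whp all these variances exceed $d/2$. For small $\kappa$, Hoeffding's inequality shows that whp no row has more than $\alpha n/4$ off-diagonal entries below $\kappa\sqrt d$ in absolute value. This gives (c). ∎

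**Lemma 6.** *Assume (H1) and consider $n$ items.*

*(a) For fixed $\alpha>0$, whp every set $E$ with $|E|\ge\alpha n$ has a split whose contrast satisfies $v^\top Wv\ge\kappa_\alpha s$.*

*(b) There is $\beta\in(0,1/k)$ such that whp every $k$-partition with $\langle P,W\rangle\ge\max_{P'}\langle P',W\rangle-\beta s$ is $\beta$-balanced.*

*Proof.* (a) Let $H$ be the centring projection on $E$, and let $W'=HW_{EE}H$. By Lemma 5, $\|W'\|\le Cs$ and $\operatorname{tr}W'=o(ns)$. Also $\|W'-W_{EE}\|_F\le Cs$, because this difference has rank at most two.

Divide $E$ into halves $E_1$ and $E_2$. Draw uniform signs $\epsilon$ on $E_1$ and put $y=W'_{E_2E_1}\epsilon_{E_1}$. Khintchine's inequality and Lemma 5(c) give $\sum_{i\in E_2}\mathbb E|y_i|\ge\kappa ns$. Next draw conditionally independent signs $\epsilon_i$ on $E_2$ with means $t\operatorname{sign}(y_i)$. Then
$$\mathbb E\,\epsilon^\top W'\epsilon\ge(2\kappa t-Ct^2-o(1))\,ns.$$
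For a small fixed $t$, some sign vector has $\epsilon^\top W'\epsilon\ge\kappa'ns$. Take $v=H\epsilon/|H\epsilon|$.

(b) Suppose that $f_c<\beta$, and merge $c$ with the largest cluster. The corresponding contrast has squared norm at most $k\beta$ outside $c$, so the merge costs at most $C\ell(\beta)s$ by Lemma 5(a). Splitting the merged cluster by part (a) gains $\kappa_{1/k}s$. The net gain exceeds $\beta s$ when $\beta$ is small. ∎

### 5.2 Resampling near-optimal partitions of noise

A *rule* assigns a $k$-partition, with projection $P(\omega)$, to a sample $\omega=(g_i,\xi_i)_{i\le n}$, where $\xi_i$ are the rows of $\Xi$. We write $P^S$ for its output on a subsample $S$, extended by zeros to an $N\times N$ matrix.

**Proposition 7.** *Assume (H2). Consider a permutation-equivariant rule that is always $\beta$-balanced, for a fixed $\beta>0$, and satisfies*
$$\mathbb E\Big[\max_{P'}\langle P',W\rangle-\langle P(\omega),W\rangle\Big]=o(s).\tag{3}$$
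*Then $\mathbb E\langle P^S,P^{S'}\rangle\to0$ for independent subsamples $S$ and $S'$.*

*Proof.* By passing to subsequences, we may assume that either $d/n\to\infty$, or $\Sigma=I$ and $p\asymp n$. In the second case we replace the rule by $P(g,\Xi O)$, where $O$ is a uniform orthogonal matrix common to all samples. This changes neither (3) nor the quantity to be bounded. In the first case put $O=I$.

**Step 1: two overlaps.** Fix $\rho\in(0,1)$. Let $T$ contain each of the $n$ indices independently with probability $\rho$, and let $J$ be the coordinate projection onto $T$. Obtain $\tilde\omega$ from $\omega$ by redrawing the items outside $T$. Put $P=P(\omega)$ and $B=P\Xi\Sigma/\sqrt d$, and use tildes for the same quantities computed from $\tilde\omega$. Define
$$\phi(\rho)=\mathbb E\langle JPJ,\tilde P\rangle,\qquad\psi(\rho)=\mathbb E\langle JB,\tilde B\rangle.$$
Given $T$, $O$ and the shared items, the two samples are independent and identically distributed. Hence $\phi,\psi\ge0$. Both are bounded, since $\mathbb E\|B\|_F^4\le C$ by Lemma 5.

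Two independent redrawings of $\omega$ share the items in $T\cap T'$, a random set of density $\rho^2$, and are independent elsewhere. Therefore
$$\mathbb E\big\|\mathbb E[J\tilde B\mid\omega,O]\big\|_F^2=\psi(\rho^2).\tag{4}$$
In the rest of the proof, constants do not depend on $\rho$, although the $o(\cdot)$ terms may.

**Step 2: decoupling.** Let $u=u_c$ for a uniformly chosen cluster $c$ of $P$. This vector is exchangeable, has zero sum and has entries in $[-1,1]$. We will make two choices of a random vector $w\in\mathbb R^p$. In both, $(\omega,O,u,w)$ is independent of $T$ and of the redrawn items, and:

- $w$ is independent of $u$;
- $\mathbb Ee^{t\langle w,w'\rangle}\le e^{t^2d/2}$ for all $t$, where $w'$ is an independent copy of $w$;
- the mutual information between $(u,w)$ and $\Xi$ is at most $Cn$.

Talagrand's inequality [16] states that $W_2(\nu,\gamma)^2\le2\operatorname{KL}(\nu\|\gamma)$, where $\gamma$ is the standard Gaussian law and $W_2$ is the Wasserstein distance. Apply it to the law of $\Xi$ given $(u,w)$. We obtain a standard Gaussian matrix $\Xi'$, independent of $(u,w)$, with $\mathbb E\|\Xi'-\Xi\|_F^2\le Cn$. The coupling does not involve $T$ or the redrawn items. Hence (4) and the Cauchy–Schwarz inequality give
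$$\big|\mathbb E\langle J\tilde B,\Xi'-\Xi\rangle\big|\le C\sqrt{n\,\psi(\rho^2)}.\tag{5}$$
The matrix $Y=\tilde\Xi+J(\Xi'-\Xi)$ is standard Gaussian and independent of $(u,w,T)$.

**Step 3: an undetectable spike.** Let $\theta^4=1/(8\rho nd)$ and $\theta_T=\theta\,\mathbf 1\{|T|\le2\rho n\}$. Condition on $T$ with $|T|\le 2\rho n$. The likelihood ratio of $Y+\theta Juw^\top$ with respect to $Y$ has second moment
$$\mathbb E\exp\big(\theta^2\langle Ju,u'\rangle\langle w,w'\rangle\big)\le\mathbb E\exp\big(\theta^4d\langle Ju,u'\rangle^2/2\big),$$
where $(u',w')$ is an independent copy of $(u,w)$.

A uniformly permuted vector is negatively associated [19]. Treating the positive and negative parts of $Ju$ separately by the Cauchy–Schwarz inequality, we get $\mathbb Ee^{t\langle Ju,u'\rangle}\le e^{t^2|T|}$. The second moment is therefore at most $(1-2\theta^4d|T|)^{-1/2}\le\sqrt2$.

Let $F(\Xi)=\max_{P'}\|P'\Xi\Sigma^{1/2}\|_F^2$. The Gaussian Poincaré inequality and Lemma 5 give $\operatorname{Var}F\le4k\,\mathbb E\|\Xi\Sigma^2\Xi^\top\|\le Cd$. It follows that
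$$\mathbb EF(Y+\theta_TJuw^\top)\le\mathbb EF(\Xi)+C\sqrt d=\mathbb EF(\Xi)+o(s).$$
Write $Y+\theta_TJuw^\top=\tilde\Xi+L$, where $L=J(\Xi'-\Xi)+\theta_TJuw^\top$. Bound $F(\tilde\Xi+L)$ from below by its value at $\tilde P$ and expand the square. Using (3) and (5), we obtain
$$2\sqrt d\;\mathbb E\big[\theta_T\langle\tilde B,Juw^\top\rangle\big]+\mathbb E\|\tilde PL\Sigma^{1/2}\|_F^2\le Cs\sqrt{\psi(\rho^2)}+o(s).\tag{6}$$

**Step 4: first choice of $w$.** Let $w_l=\pm\sqrt{\lambda_l}$, with signs independent of everything else. The conditions of Step 2 hold, with mutual information at most $n\log2$. The coupling can be chosen independently of $w$.

The first term of (6) vanishes. Since $w^\top\Sigma w=d$, the second term is at least $d\,\mathbb E[\theta_T^2|\tilde PJu|^2]$. By balance,
$$\frac1k\sum_c|\tilde PJu_c|^2\ge\frac{\beta n}k\langle JPJ,\tilde P\rangle.$$
Moreover $\theta^2dn=s/\sqrt{8\rho}$ and $\theta_T=\theta$ whp. Thus
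$$\phi(\rho)\le C\sqrt{\rho\,\psi(\rho^2)}+o(1).\tag{7}$$

**Step 5: a closed inequality.** We show that in both cases
$$\psi(\rho)\le C\rho^{1/4}\sqrt{\psi(\rho^2)}+o(1).\tag{8}$$

Suppose first that $d/n\to\infty$. Lemma 5, applied to the distinct rows of the two samples, gives $\mathbb E\|\tilde\Xi\Sigma^2\Xi^\top/d-J\|\le Cs/d\to0$. Since $\langle JB,\tilde B\rangle=\operatorname{tr}(J\tilde P\tilde\Xi\Sigma^2\Xi^\top P)/d$, we have $\psi(\rho)=\phi(\rho)+o(1)$. Then (7) implies (8).

Now suppose that $\Sigma=I$ and $d=p\asymp n$. Then $B=p^{-1/2}\sum_cu_c\mu_c^\top$, where $\mu_c=\Xi^\top u_c/n_c$. By balance, there is a constant $C_0$ such that the event $\Omega=\{\max_c|\mu_c|\le C_0\}$ holds whp.

Given the chosen cluster $c$, draw a unit vector $v$ as follows. With probability $\mathbf 1_\Omega|\mu_c|/C_0$ it is uniform on the cap $\{v:\langle v,\mu_c\rangle\ge|\mu_c|/2\}$. Otherwise it is uniform on the sphere. Our second choice is $w=\sqrt p\,v$. We check the three conditions of Step 2.

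- For an orthogonal matrix $R$, the map $(\Xi,O)\mapsto(\Xi R,R^\top O)$ preserves the law, fixes $u$ and $\Omega$, and rotates $\mu_c$. So $v$ is uniform on the sphere and independent of $u$.
- A coordinate of $v$ is sub-Gaussian with variance proxy $1/p$, which gives the exponential moment bound.
- The sphere is covered by $3^p$ such caps, so the conditional density of $v$ is at most $3^p$. The mutual information is at most $n\log2+p\log3\le Cn$.

The conditional mean of $v$ is $\gamma_p\mathbf 1_\Omega\mu_c/C_0$, for a number $\gamma_p\in[1/2,1]$ depending only on $p$. Hence the first term of (6) equals
$$\frac{2\gamma_p\,\theta\,p^{3/2}}{kC_0}\,\big(\psi(\rho)+o(1)\big).$$
Since $\theta p^{3/2}\asymp\rho^{-1/4}s$ and the second term of (6) is nonnegative, (8) follows.

**Step 6: iteration.** Let $\bar\psi=\limsup_N\psi$. Applying (8) $j$ times, with $C\ge1$, gives
$$\bar\psi(\rho)\le C^2\rho^{j/4}\,\bar\psi\big(\rho^{2^j}\big)^{2^{-j}}.$$
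As $\bar\psi$ is bounded, letting $j\to\infty$ shows that $\bar\psi(\rho)=0$ for every $\rho<1$. By (7), $\phi(\rho)\to0$.

Finally, let $\phi_m$ be the expected squared Frobenius norm of the conditional mean of the leading $m\times m$ block of $P$, given the first $m$ items and $O$. By Jensen's inequality, $\phi_m$ is nondecreasing in $m$. We have $\phi(\rho)=\mathbb E\phi_{|T|}$ and $\mathbb E\langle P^S,P^{S'}\rangle=\mathbb E\phi_{|S\cap S'|}$. For $\rho>\tau$, whp $|S\cap S'|\le|T|$, so the latter expectation is at most $\phi(\rho)+o(1)$. ∎

### 5.3 Proof of Theorem 1

**Accuracy implies dispersion.** Fix a class $g$ and put $y_i=\mathbf 1\{g_i=g\}-\pi_g$. Then
$$\mathbb E_S\sum_c(n_{cg}/n-f_c\pi_g)^2=\operatorname{avg}(\Gamma_{ij}y_iy_j)+O(1/n)\le\sqrt D+o_{\mathbb P}(1).$$
Summing over $g$ proves the converse statement.

**Dispersion implies overlap.** Let $c$ and $c'$ range over the clusters of independent subsamples $S$ and $S'$. Counting pairs gives
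$$D=\mathbb E_{S,S'}\sum_{c,c'}\Big[\Big(\frac{|c\cap c'|}{\tau n}\Big)^2-(f_cf_{c'})^2\Big]+o(1).$$
Since $S'$ is independent of the clustering of $S$, we have $|c\cap S'|=\tau|c|+O(\sqrt n)$ in mean. The same holds for $|c'\cap S|$ and $|S\cap S'|$. Hence $\langle u_c,u_{c'}\rangle=|c\cap c'|-\tau nf_cf_{c'}+O(\sqrt n)$ in mean. As $\langle P^S,P^{S'}\rangle\ge n^{-2}\sum_{c,c'}\langle u_c,u_{c'}\rangle^2$,
$$D\le C\,\mathbb E_{S,S'}\langle P^S,P^{S'}\rangle^{1/2}+o(1),\tag{9}$$
where the error term is deterministic.

**Inaccurate optima are near-optimal for the noise.** Put $b=\max_g|m_g|^2$ and $e_{cg}=n_{cg}/n-f_c\pi_g$. The sum $\sum_g|e_{cg}|$ is at most $2f_c$ and at most $\sqrt{G\operatorname{acc}}$. For every partition of a subsample, therefore,
$$\|PM\|_F^2\le n\sum_c\frac{|\sum_ge_{cg}m_g|^2}{f_c}\le Cnb\sqrt{\operatorname{acc}}.\tag{10}$$
By Lemma 5, whp $|\langle PM,Z\rangle|\le C\sqrt n\|PM\|_F$ and $|\langle P,W\rangle|\le Cs$ for all partitions. By passing to subsequences, it suffices to treat two cases.

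Suppose that $nb/s\to\infty$. A partition that separates a class with $|m_g|^2=b$ from the others has $\|PM\|_F^2\ge\kappa nb$ whp. The middle terms of (2) are $o(nb)$, so the optimum satisfies the same bound with a smaller constant. By (10), $\operatorname{acc}(S)\ge\kappa'$ whp, and thus $\mathbb P(\mathrm{Acc}\le\delta_N)\to0$.

Suppose instead that $nb\le Cs$. Let $P^\circ$ maximise $\langle P,W\rangle$. It is independent of the classes, so $\mathbb E\|P^\circ M\|_F^2\le kb=o(s)$. On the event $\operatorname{acc}(S)\le\sqrt{\delta_N}$, (10) gives $\|PM\|_F^2=o(s)$ for the *k*-means optimum too. Comparing the two partitions in (2), we find a sequence $\varepsilon_N\to0$ such that, on this event and outside an event of vanishing probability,
$$\langle P,W\rangle\ge\langle P^\circ,W\rangle-\varepsilon_Ns\quad\text{and}\quad P\text{ is }\beta\text{-balanced}.\tag{11}$$
The balance comes from Lemma 6(b).

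Define a rule that returns the *k*-means optimum when (11) holds, and otherwise returns the $\beta$-balanced partition maximising $\langle P,W\rangle$. It is equivariant and balanced. It satisfies (3) by Lemma 6(b) and the bound $\mathbb E\|W\|^2\le Cs^2$.

On the event $\mathrm{Acc}\le\delta_N$, Markov's inequality gives $\mathbb P_S(\operatorname{acc}(S)>\sqrt{\delta_N})\le\sqrt{\delta_N}$. On this event, replacing *k*-means by the rule therefore changes the right side of (9) by $o(1)$ in expectation. Proposition 7 now gives $\mathbb E[D\,\mathbf 1\{\mathrm{Acc}\le\delta_N\}]\to0$. ∎

### 5.4 Proof of Theorem 2

The bound $A\le\mathrm{Err}$ follows from $x(1-x)\le\min(x,1-x)$.

Consider the event on which every class has at least $\pi_gN/2$ items and Lemma 5 holds for all $N$ rows, with $\beta=1$ and $\alpha=1,1/2,\dots,1/j_N$. It holds whp if $j_N\to\infty$ slowly. It suffices to show that $A\to0$ implies $\mathrm{Err}\to0$ along any deterministic sequence of data sets in these events. From now on, only the subsample is random.

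**Step 1: reference clusters.** Suppose that, for some class $g$, the average of $1-\Gamma_{ij}$ over pairs in $g$ does not tend to zero. We pass to a subsequence on which it is bounded below, and derive a contradiction.

Let $a_i=\{i\}\cup\{j:\Gamma_{ij}>1/2\}$. Since $A\to0$, all but $o(N)$ items are *regular*: given $i\in S$, the cluster of $i$ differs from $a_i\cap S$ by $o(N)$ items in mean, uniformly in $i$. Also, at least $\kappa N^2$ pairs in class $g$ have $\Gamma_{ij}=o(1)$.

In any subsample, at most $2k\alpha N$ items of class $g$ lie in clusters containing fewer than $2\alpha N$ items of that class. Hence at most $2k\alpha N/\tau+o(N)$ regular items $i$ of class $g$ have fewer than $\alpha N$ items of class $g$ in $a_i$.

For small fixed $\alpha$, we can therefore choose regular items $i_0,i_1$ with $\Gamma_{i_0i_1}\to0$ such that $a=a_{i_0}$ and $a'=a_{i_1}$ each contain at least $\alpha N$ items of class $g$. Condition on $i_0,i_1\in S$. Their clusters $c$ and $c'$ are distinct whp, and they differ from $a\cap S$ and $a'\cap S$ by $o_{\mathbb P}(N)$ items. In particular $|a\cap a'|=o(N)$.

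**Step 2: the two centres are close to $m_g$.** Translate the data by $-m_g$. Let $\nu_c$ be the average of $m_{g_j}-m_g$ over $j\in c$. We claim that whp
$$|\nu_c|^2+|\nu_{c'}|^2\le Cs/n.\tag{12}$$

Let $q=\lfloor\tau\alpha N/4\rfloor$. Whp both clusters contain at least $2q$ items of class $g$. Consider moving $q$ such items from $c$ to $c'$, and separately moving $q$ such items from $c'$ to $c$. Neither move changes the signal sums $n_c\nu_c$ and $n_{c'}\nu_{c'}$. The two changes in the signal part of the objective add up to
$$\sum_{e\in\{c,c'\}}n_e^2|\nu_e|^2\Big(\frac1{n_e-q}+\frac1{n_e+q}-\frac2{n_e}\Big)\ge\frac{2q^2}n\big(|\nu_c|^2+|\nu_{c'}|^2\big).$$
By Lemma 5(a), the cross terms change by at most $Cn(|\nu_c|+|\nu_{c'}|)$ and the noise terms by at most $Cs$. Neither move increases the objective, and $n\le Cs$, so (12) follows.

This is the only use of global optimality. The bound (12) is automatic if all squared distances between the means are $O(s/n)$.

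**Step 3: moving one item.** Let $W'=X'X'^\top-(\operatorname{tr}\Sigma)I$, where $X'$ is the translated data matrix. Up to a constant, the objective is $\sum_et_e/n_e$ with $t_e=\mathbf 1_e^\top W'\mathbf 1_e$. By (12) and Lemma 5(a), $t_c$ and $t_{c'}$ are $O(ns)$.

Take $i\in c$ of class $g$. Then $W'_{ii}=W_{ii}$ and $W'_{ij}=W_{ij}+\langle z_i,m_{g_j}-m_g\rangle$. Moving $i$ to $c'$ changes the objective by
$$\frac{t_c}{n_c(n_c-1)}-\frac{t_{c'}}{n_{c'}(n_{c'}+1)}+\frac{2(W'\mathbf 1_{c'})_i+W_{ii}}{n_{c'}+1}-\frac{2(W'\mathbf 1_c)_i-W_{ii}}{n_c-1}.$$
This change is nonpositive. Using (12), we deduce that
$$(W\hat y)_i\le C(1+|\Lambda z_i|)\,\frac sn,\qquad\text{where }\hat y=\frac{\mathbf 1_{c'}}{n_{c'}+1}-\frac{\mathbf 1_c}{n_c-1}.\tag{13}$$

Let $y=\mathbf 1_{a'}/|a'|-\mathbf 1_a/|a|$ and $y^S_j=y_j\mathbf 1\{j\in S\}/\tau$. By Step 1, $|\hat y-y^S|^2=o_{\mathbb P}(1/N)$. Thus $|W(\hat y-y^S)|^2=o_{\mathbb P}(s^2/N)$, and all but $o_{\mathbb P}(N)$ coordinates of this vector are at most $s/n$ in absolute value.

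We also have $\sum_i|\Lambda z_i|^2\le CN$ and $|Wy|^2\le Cs^2/N$. So there is a deterministic set $U\subset a$ of at least $\alpha N/2$ items of class $g$, excluding $i_0$ and $i_1$, on which $|\Lambda z_i|\le C$ and $|(Wy)_i|\le Cs/n$. By (13), there is a constant $C_1$ such that
$$\#\{i\in U\cap S:(Wy^S)_i>C_1s/n\}=o_{\mathbb P}(N).\tag{14}$$

**Step 4: subsampling contradicts (14).** Fix $i\in U$ and condition also on $i\in S$. Up to three negligible terms, $(Wy^S)_i$ is the total of a simple random sample of the numbers $W_{ij}y_j/\tau$.

Its mean is $O(s/n)$. By Lemma 5(c), applied to $a\setminus a'$, its variance is at least $\kappa(s/n)^2$. By Lemma 5(b), each term is $O(\sqrt{d\log n}/n)=o(s/n)$.

Such a total is asymptotically normal when the sampling fraction stays away from $0$ and $1$ and the largest term is negligible relative to the standard deviation [20]. Hence it exceeds $C_1s/n$ with probability at least $\kappa'>0$, uniformly over $i\in U$. The count in (14) then has expectation of order $N$, which is a contradiction.

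**Step 5: conclusion.** We have shown that the average of $1-\Gamma_{ij}$ within each class tends to zero. So whp each class has all but $o(N)$ of its sampled items in one cluster. This defines a partition $\mathcal G_S$ of the classes.

Two independent subsamples disagree on at most $2AN^2=o(N^2)$ shared pairs in mean. If $\mathcal G_S\ne\mathcal G_{S'}$, they disagree on at least $\kappa N^2$ shared pairs, outside an event of vanishing probability. Thus $\mathcal G_S=\mathcal G_{S'}$ whp, so a single partition $\mathcal G$ has probability tending to one. This gives $\mathrm{Err}\to0$. ∎

### 5.5 Proof of Theorem 3

Let $k\ge G$ and put $R=\|(I-\Pi)M\|_F^2$. Up to a constant, the objective is
$$-R-2\langle(I-\Pi)M,Z\rangle+\langle\Pi,W\rangle.\tag{15}$$
Any refinement of the classes has $R=0$. By Lemma 5 for all $N$ rows, whp the optimum of every subsample satisfies $R\le C\sqrt{nR}+Cs$, and hence $R\le Cs$. Moreover,
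$$R=\sum_c\frac1{2n_c}\sum_{i,j\in c}|m_{g_i}-m_{g_j}|^2\ge\frac{\Delta^2}2\sum_c\big(n_c-\max_gn_{cg}\big).$$
Since $s/n=\Delta_0^2$, at most $Cn\Delta_0^2/\Delta^2=o(n)$ items lie outside the majority class of their cluster.

**The case $k=G$.** Whp, all but a fraction $O(1/N)$ of the subsamples contain at least $\pi_gn/2$ items of each class $g$. In those subsamples, each class is the majority in exactly one cluster. Therefore $A_G\le\mathrm{Err}=O_{\mathbb P}(\eta_N)$.

**The case $k>G$.** Fix a small $\varepsilon>0$. Let $\mathcal U$ be the event that each class $g$ has all but $\varepsilon n$ of its sampled items in a single cluster $c_g$. We show that $\mathbb P(\mathcal U)\to0$, with the probability taken over both the data and $S$.

On $\mathcal U$, the clusters $c_g$ are distinct whp, by the bound on minority items. Let $E$ be the set of items $i\notin c_{g_i}$. Then $|E|\le G\varepsilon n$, and the other $k-G$ clusters are contained in $E$.

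Let $\Pi_0$ be the projection associated with the classes. The normalised indicators of $c_g$ and of class $g$ differ by at most $C\sqrt\varepsilon$ in norm. Lemma 5(a) then gives
$$\langle\Pi-\Pi_0,W\rangle\le C\ell(G\varepsilon)s.$$

Let $\Pi_1$ be the projection associated with the common refinement of clusters and classes. The rows of $(I-\Pi)M$ are constant on its cells, so
$$|\langle(I-\Pi)M,Z\rangle|\le\sqrt R\,\|\Pi_1Z\Lambda\|_F.$$
Each cell is either contained in $E$ or is a sampled class with part of $E$ removed. The sum of $\Lambda z_i$ over a sampled class is $O_{\mathbb P}(\sqrt n)$. By Lemma 5(a), $\|\Pi_1Z\Lambda\|_F\le C\ell(G\varepsilon)\sqrt n+O_{\mathbb P}(1)$.

On $\mathcal U$, the value of (15) is therefore at most $\langle\Pi_0,W\rangle+C\ell(G\varepsilon)s+o_{\mathbb P}(s)$. Now start from the classes and split the largest part $k-G$ times, using Lemma 6(a). This produces a $k$-partition with value at least $\langle\Pi_0,W\rangle+\kappa s$. For small $\varepsilon$, we conclude that $\mathbb P(\mathcal U)\to0$.

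If $\mathrm{Err}\le\delta$, a subsample separates at most $\delta n^2$ ordered pairs of items of the same class in mean. If $\mathcal U$ fails and each class has at least $\pi_gn/2$ sampled items, it separates at least $\varepsilon n^2\min_g\pi_g/2$ such pairs. For small fixed $\delta$, Markov's inequality gives $\mathbb P(\mathrm{Err}\le\delta)\le2\mathbb P(\mathcal U)+o(1)\to0$.

Theorem 2 now provides $t_0>0$ with $\mathbb P(A_k\le t_0)\to0$. Taking the smallest $t_0$ over $G<k\le k_{\max}$ completes the proof. ∎

### 5.6 Proof of Proposition 4

Take the means $\pm\delta e_1$, at first with $\delta>0$ fixed. For a law $\nu$ on $\mathbb R$, let $\mathcal J(\nu)$ be the supremum of $\mathbb E[fy]$ over all couplings of $y\sim\nu$ with a two-valued variable $f$ of mean zero and variance one. This functional is 1-Lipschitz for $W_2$.

Let $\nu_a$ be the law of $\zeta+a\epsilon$, where $\zeta$ is standard normal and $\epsilon$ is an independent uniform sign. The function $a\mapsto\mathcal J(\nu_a)$ is even and convex. For $a\ne0$,
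$$\mathcal J(\nu_a)\ge\mathbb E|\zeta+a\epsilon|>\sqrt{2/\pi}=\mathcal J(\nu_0).$$
It is therefore strictly increasing in $|a|$.

For a unit vector $v$, the $W_2$ distance between $\nu_{\delta v_1}$ and the empirical law of $(\langle x_i,v\rangle)_{i\in S}$ has expectation $o(1)$, uniformly in $v$. This distance is $n^{-1/2}$-Lipschitz in $Z$, and whp it is $C$-Lipschitz in $v$. Gaussian concentration and a net of size $e^{O(p)}=e^{o(n)}$ show that it tends to zero in probability, uniformly in $v$.

Write the optimal projection as $P=uu^\top$ and put $v=X^\top u/|X^\top u|$. Comparison with the best threshold on the first attribute gives
$$\mathcal J(\nu_\delta)-o_{\mathbb P}(1)\le\langle u,Xv\rangle/\sqrt n\le\mathcal J(\nu_{\delta v_1})+o_{\mathbb P}(1).$$
Hence $|v_1|\to1$ in probability. As $\|X\|=O_{\mathbb P}(\sqrt n)$, it follows that $|\langle u,Ze_1\rangle|/\sqrt n\ge\sqrt{2/\pi}-\delta-o_{\mathbb P}(1)$.

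The unique optimal two-level quantiser of a normal variable is its sign, and near-optimal quantisers are close to it. The optimal partition thus differs from the split by $\operatorname{sign}(z_{i1})$ on a fraction of items at most $\varepsilon(\delta)+o_{\mathbb P}(1)$, where $\varepsilon(\delta)\to0$ as $\delta\to0$.

Letting $\delta=\delta_N\to0$ sufficiently slowly makes this fraction $o_{\mathbb P}(1)$. The limiting split is balanced, is the same for all subsamples and is independent of the classes. The four limits follow. ∎
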